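\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Db}{\mathsf D^{\mathsf b}}
\newcommand{\st}[1]{\langle #1\rangle}
\newcommand{\xto}[1]{\xrightarrow{\;#1\;}}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{nonexample}[equation]{Non-example}
\newtheorem{remark}[equation]{Remark}

\title[Short cycles and Nakayama algebras]{Short cycles and non-piecewise hereditary Nakayama algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fosse, Oppermann and Stai stated two criteria, in terms of patterns of relations, for a linear Nakayama algebra not to be piecewise hereditary.

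We treat each pattern by writing down one cycle of morphisms in the derived category. This proves the first criterion exactly as stated. The second is false as stated, and we give a counterexample with ten vertices. We prove a corrected version, which includes every algebra reached by the original argument.
\end{abstract}

\maketitle

\section{Introduction}

A linear Nakayama algebra is a quotient $k\mathbb A_n/J$, where $k$ is a field, $\mathbb A_n$ is the quiver $1\to2\to\dots\to n$, and $J$ is an admissible ideal. Its indecomposable modules are just intervals, but its derived category can be complicated. An algebra $\Lambda$ is called \textbf{piecewise hereditary} when $\Db(\Lambda)$ is triangle equivalent to $\Db(\mathcal H)$ for some hereditary abelian category $\mathcal H$, and one may ask:
\[\textit{Which relations in $J$ rule out piecewise heredity?}\]

For powers of the radical over an algebraically closed field, the answer is due to Happel and Seidel \cite{HS}. For general $J$, Fosse \cite{Fosse} proved that the algebra is piecewise hereditary if no two relations share more than one arrow. In the other direction, the main results of Fosse, Oppermann and Stai \cite[Propositions~5.1 and~5.3]{FOS} single out two patterns. The first consists of two relations with a large overlap, and its smallest instance is
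\begin{equation}\label{A13}
\begin{tikzcd}[column sep=0.9em]
1 \ar[r] \ar[rrrrrrrrr,bend left=15,densely dotted,-] & 2 \ar[r] & 3 \ar[r] & 4 \ar[r] \ar[rrrrrrrrr,bend right=15,densely dotted,-] & 5 \ar[r] & 6 \ar[r] & 7 \ar[r] & 8 \ar[r] & 9 \ar[r] & 10 \ar[r] & 11 \ar[r] & 12 \ar[r] & 13.
\end{tikzcd}\tag{$\ast$}
\end{equation}
The second consists of an overlapping pair flanked by two further relations, as in
\begin{equation}\label{A9}
\begin{tikzcd}[column sep=1.8em]
1 \ar[r] \ar[rrr,bend left,densely dotted,-] & 2 \ar[r] & 3 \ar[r] \ar[rrr,bend right,densely dotted,-] & 4 \ar[r] \ar[rrr,bend left,densely dotted,-] & 5 \ar[r] & 6 \ar[r] \ar[rrr,bend right,densely dotted,-] & 7 \ar[r] & 8 \ar[r] & 9.
\end{tikzcd}\tag{$\ast\ast$}
\end{equation}

The proofs in \cite{FOS} start from periodic Auslander--Reiten orbits over two small algebras. They then insert vertices one at a time, a step justified through Chen and Ringel's characterization of hereditary triangulated categories \cite{CR}. Four double tilting mutations are needed to reach \eqref{A13}, and another derived equivalence removes the relations of length two. The proofs below use none of these steps, and work directly over the given algebra.

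\subsection*{Summary of results}
Over a piecewise hereditary algebra, a cycle of $N$ non-zero morphisms between indecomposables has total degree at most $N$ (Lemma~\ref{lemma:cycle}). For the complexes we use, such morphisms are found by counting vertices in intervals (Lemma~\ref{lemma:count}). These two lemmas are all we need.

The first pattern gives a cycle of length $6$ and degree $7$. This proves Proposition~\ref{prop:first}, which is \cite[Proposition~5.1]{FOS}.

The second pattern gives a cycle of length $4$ and degree $5$, and each intervening relation of length two adds one to both numbers. This proves Proposition~\ref{prop:second}. Its hypotheses differ from those of \cite[Proposition~5.3]{FOS}, and some change is unavoidable: Non-example~\ref{nonexample} is a piecewise hereditary algebra which satisfies the hypotheses given there. Remark~\ref{remark:coverage} shows that our version covers all the algebras constructed in the proof of that proposition.

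Lemma~\ref{lemma:cycle} is a form of the standard argument that bounds the global dimension of a piecewise hereditary algebra; see \cite[IV.1]{Happel}, \cite{HRS} and especially \cite{Ladkani}. From \cite[Section~3]{FOS} we take the idea of comparing a coarse and a fine sequence of vertices, and the idea of looking at Auslander--Reiten orbits (see Remark~\ref{remark:tau}). The saving comes from bounding the degree of a cycle from above, where \cite{FOS} bounds it from below.

\subsection*{Notation and conventions}
Throughout, $\Lambda=k\mathbb A_n/J$ and the field $k$ is arbitrary. For $x\le y$ we write $[x,y]$ both for the path from $x$ to $y$ and for its set of vertices. The \textbf{relations} are the minimal paths in $J$. Thus proper subpaths of relations are non-zero, and one relation starts before another if and only if it ends before it. A relation is \textbf{long} if it has at least three arrows.

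We say that $x$ \textbf{sees} $y$ if $x\le y$ and $[x,y]$ is non-zero in $\Lambda$. The projective $P_x$ is supported on the vertices which $x$ sees, and for each such $y$ the path $[x,y]$ gives a non-zero map $P_y\to P_x$. We put $\Hom^*(X,Y)=\bigoplus_e\Hom_{\Db(\Lambda)}(X,Y[e])$. References to \cite{FOS} are to the version of October 2023.

\section{An obstruction to piecewise heredity}

\subsection*{Cycles}
For indecomposable $X,Y\in\Db(\Lambda)$, write $X\xto{e}Y$ if $\Hom(X,Y[e])\ne0$. A \textbf{cycle} of \textbf{length} $N$ and \textbf{degree} $e_1+\dots+e_N$ is a sequence
\[X_0\xto{e_1}X_1\xto{e_2}\cdots\xto{e_N}X_N=X_0.\]

\begin{lemma}\label{lemma:cycle}
If $\Db(\Lambda)$ contains a cycle whose degree exceeds its length, then $\Lambda$ is not piecewise hereditary.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be hereditary. Each object of $\Db(\mathcal H)$ is the sum of its shifted cohomologies, so an indecomposable $X$ lies in $\mathcal H[h(X)]$ for some integer $h(X)$. Since $\Ext^{\ge2}_{\mathcal H}=0$, an arrow $X\xto{e}Y$ forces $e\le 1+h(X)-h(Y)$. Summing around a cycle gives $e_1+\dots+e_N\le N$.
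\end{proof}

\subsection*{Strings}
A \textbf{string} is an increasing sequence of vertices $v=(v_0,\dots,v_\ell)$ in which each entry sees the next entry, but not the one after that. It defines a complex
\[\st{v}=(P_{v_\ell}\to\dots\to P_{v_1}\to P_{v_0})\]
with $P_{v_0}$ in degree $0$. The name is borrowed from the string complexes of \cite{BM}.

\begin{lemma}\label{lemma:count}
Let $v$ and $w$ be strings, and let $M$ be an indecomposable module.
\begin{enumerate}
\item If the support of $M$ contains exactly one entry $v_i$ of $v$, then $\Hom^*(\st v,M)$ is $k$, in degree $i$. Otherwise it is zero.
\item Call an entry of $w$ \textbf{active} if it sees exactly one entry of $v$. If there is no active entry, then $\Hom^*(\st v,\st w)=0$. If $w_j$ is the only active entry, and it sees $v_i$, then $\Hom^*(\st v,\st w)$ is $k$, in degree $i-j$.
\item $\Hom^*(\st v,\st v)=k$. In particular $\st v$ is indecomposable.
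\end{enumerate}
\end{lemma}

\begin{proof}
(1) We need the cohomology of $M_{v_0}\to\dots\to M_{v_\ell}$, placed in degrees $0,\dots,\ell$. The support of $M$ is an interval, on which $M$ is one-dimensional at each vertex and all paths act bijectively. So it contains no entry of $v$, one entry, or two consecutive entries. In the last case the two non-zero terms are joined by an isomorphism.

(2) The complex $\st w$ is an iterated extension of its terms $P_{w_j}[j]$. By (1), the functor $\Hom^*(\st v,-)$ kills those terms for which $w_j$ is not active, and sends an active one to $k$ in degree $i-j$.

(3) For $w=v$, only the last entry is active, and it sees itself.
\end{proof}

\begin{example}\label{example:A9}
Over the algebra \eqref{A9}, Lemma~\ref{lemma:count} gives the cycle
\[\st8\xto0\st5\xto0\st2\xto0\st{1,3,4,6,7,9}\xto5\st8.\]
It has length $4$ and degree $5$, so this algebra is not piecewise hereditary.
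\end{example}

\section{Two families of non-piecewise hereditary algebras}

We begin with the pattern \eqref{A13}.

\begin{proposition}[{\cite[Proposition~5.1]{FOS}}]\label{prop:first}
Suppose that $\Lambda$ has relations $\alpha=[a,c]$ and $\beta=[b,d]$ with
\[b-a\ge3,\qquad c-b\ge6,\qquad d-c\ge3,\]
and no relation which starts in $\{b-2,b-1\}$ and ends in $\{c+1,c+2\}$.

Then $\Lambda$ is not piecewise hereditary.
\end{proposition}

\begin{proof}
A relation inside $[b-2,c+2]$ would start after $a$ and end before $d$. It would therefore end after $c$ and start before $b$, which is excluded. So $b-2$ sees $c+2$. Give the names $1,\dots,13$ to the vertices
\[a,\quad b-2,\ b-1,\ b,\quad b+1,\ \dots,\ b+5,\quad c,\ c+1,\ c+2,\quad d,\]
so that $\alpha=[1,10]$ and $\beta=[4,13]$. Among these vertices, $1$ sees exactly as far as $9$, the vertices $2,3,4$ see exactly as far as $12$, and the others see as far as $13$. Hence the following sequences are strings, and in each row only $w_0$ is active.
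\[
\begin{array}{l|l|l|c}
v & w & \text{entries of $v$ seen by }w_0,w_1,\dots & \text{degree}\\ \hline
(7) & (1,8,10) & \{7\},\ \emptyset,\ \emptyset & 0\\
(1,8,10) & (9,11) & \{10\},\ \emptyset & 2\\
(9,11) & (1,2,12,13) & \{9\},\ \{9,11\},\ \emptyset,\ \emptyset & 0\\
(1,2,12,13) & (3,5) & \{12\},\ \{12,13\} & 2\\
(3,5) & (4,6,13) & \{5\},\ \emptyset,\ \emptyset & 1\\
(4,6,13) & (7) & \{13\} & 2
\end{array}
\]
By Lemma~\ref{lemma:count}, the rows form a cycle of length $6$ and degree $7$. Now apply Lemma~\ref{lemma:cycle}.
\end{proof}

For the pattern \eqref{A9} we repeat Example~\ref{example:A9} with general vertices.

\begin{proposition}\label{prop:second}
Suppose that $\Lambda$ has long relations $\gamma=[p,q]$, $\alpha=[a,c]$, $\beta=[b,d]$, $\delta=[r,s]$ and a vertex $m$ such that
\[a<b\qquad\text{and}\qquad q\le b<m<c\le r.\]
Put $x=\min(a,q-1)$ and $y=\max(d,r+1)$, and assume that neither $[x-1,m]$ nor $[m,y+1]$ contains a long relation.

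Then $\Lambda$ is not piecewise hereditary.
\end{proposition}

\begin{proof}
Since $[x-1,m]$ does not contain $\gamma$, we have $p<x-1$. Likewise $y+1<s$.

Call the middle vertex of a relation of length two a \textbf{node}. A path is zero precisely when it contains a long relation or has a node in its interior. No node is interior to a long relation. So the nodes strictly between $p$ and $s$ form two increasing sequences, possibly empty: a sequence $U$ of nodes $u$ with $q\le u\le a$, and a sequence $V$ of nodes $u$ with $d\le u\le r$. Let $t$ be their total number, and consider the increasing sequences
\[f=(p,\,x,\,U,\,b,\,c,\,V,\,y,\,s)\qquad\text{and}\qquad g=(x-1,\,U,\,m,\,V,\,y+1).\]

In both sequences each entry sees the next. Indeed, $[p,x]$, $[b,c]$ and $[y,s]$ are proper subpaths of $\gamma$, $\alpha$ and $\delta$. Every other step lies in $[x-1,m]$ or $[m,y+1]$ and has no node in its interior.

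Two consecutive steps of $f$ form a zero path. This is clear if they meet in a node. If they meet in $x$, $b$, $c$ or $y$, then the path contains $\gamma$, $\alpha$, $\beta$ or $\delta$, respectively. So $f$ is a string, with $t+6$ entries.

The only entry of $f$ which sees $x-1$ is the first, and the only one seen by $y+1$ is the last. Running backwards along $g$ and then using Lemma~\ref{lemma:count}, we obtain
\[\underbrace{\st{y+1}\xto0\cdots\xto0\st{x-1}}_{t+2\text{ arrows}}\xto0\st f\xto{t+5}\st{y+1}.\]
This cycle has length $t+4$ and degree $t+5$, so Lemma~\ref{lemma:cycle} applies.
\end{proof}

\begin{corollary}\label{corollary}
Suppose that two relations of $\Lambda$ share at least two arrows with each other, and none with any other long relation. If there are long relations both before and after this pair, then $\Lambda$ is not piecewise hereditary.
\end{corollary}

\begin{proof}
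Apply Proposition~\ref{prop:second} to the pair, with $\gamma$ and $\delta$ the nearest long relations on either side, and $m$ any interior vertex of the overlap.
\end{proof}

\begin{remark}\label{remark:tau}
Almost split triangles give $X\xto1\tau X$ for every indecomposable $X$. So an isomorphism $\tau^NX\cong X[e]$ with $N,e\ge1$ yields a cycle of length $N$ and degree $N+e$, and Lemma~\ref{lemma:cycle} recovers \cite[Lemma~3.11]{FOS}. This is how our cycles were found. Up to shifts, they are the $\tau$-orbit of $P_7$ over \eqref{A13} and the $\tau$-orbit of $P_2$ over \eqref{A9}; the latter is used in \cite[Example~3.16]{FOS}. Over a larger algebra the same complexes need not form an orbit, but they still form a cycle.
\end{remark}

\section{The hypotheses for the second family}

In our notation, \cite[Proposition~5.3]{FOS} asserts that $\Lambda$ is not piecewise hereditary whenever $n\ge9$ and there are relations $[a,c]$ and $[b,d]$, with $a<b$ and $c-b\ge2$, such that
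\begin{enumerate}
\item no relation starts at $a-1$ and ends at or before $b+1$;
\item no relation ends at $d+1$ and starts at or after $c-1$;
\item some long relation ends at or before $b$;
\item some long relation starts at or after $c$.
\end{enumerate}
Proposition~\ref{prop:second} keeps (3) and (4). Conditions (1) and (2) say that $[a-1,b+1]$ and $[c-1,d+1]$ contain no relation, and we have replaced them by the condition on $[x-1,m]$ and $[m,y+1]$. This section, on which the proofs above do not depend, explains why.

\begin{nonexample}\label{nonexample}
Let $n=10$, and let the relations be
\[[1,4],\quad[2,6],\quad[4,7],\quad[5,8],\quad[7,10].\]
The pair $[4,7]$, $[5,8]$ satisfies (1) and (2), since no relation starts at $3$ or ends at $9$. The relations $[1,4]$ and $[7,10]$ give (3) and (4). We show that $\Lambda$ is nevertheless piecewise hereditary.

Consider the following ten complexes, arranged in a tree $Q$.
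\[
\begin{tikzcd}[column sep=1em,row sep=1.2em]
\st{10}\ar[r] & \st9\ar[r] & \st6\ar[r] & \st3\ar[r] & \st1\ar[r] & \st{1,2,4,6,7}\ar[r]\ar[d] & \st{2,3,6,7}\ar[r] & \st{4,5}\\
& \st{8,9}\ar[u] & & & & \st{4,6,7}
\end{tikzcd}
\]
All but $\st{4,5}$ are projective resolutions of indecomposable modules. The supports of these nine modules head the first nine columns below, in the same order as the rows. The last two columns are headed by the supports of $P_4$ and $P_5$. The table counts the entries of each string in each interval, with dots for zeros.
\[
{\small\setlength{\arraycolsep}{3pt}
\begin{array}{l|ccccccccc|cc}
 & \{10\} & \{8\} & [9,10] & [6,9] & [3,6] & [1,3] & \{1\} & [4,5] & \{2\} & [4,6] & [5,7]\\ \hline
(10)        & 1&\cdot&1&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
(8,9)       & \cdot&1&1&2&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
(9)         & \cdot&\cdot&1&1&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
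(6)         & \cdot&\cdot&\cdot&1&1&\cdot&\cdot&\cdot&\cdot&1&1\\
(3)         & \cdot&\cdot&\cdot&\cdot&1&1&\cdot&\cdot&\cdot&\cdot&\cdot\\
(1)         & \cdot&\cdot&\cdot&\cdot&\cdot&1&1&\cdot&\cdot&\cdot&\cdot\\
(1,2,4,6,7) & \cdot&\cdot&\cdot&2&2&2&1&1&1&2&2\\
(4,6,7)     & \cdot&\cdot&\cdot&2&2&\cdot&\cdot&1&\cdot&2&2\\
(2,3,6,7)   & \cdot&\cdot&\cdot&2&2&2&\cdot&\cdot&1&1&2\\
(4,5)       & \cdot&\cdot&\cdot&\cdot&2&\cdot&\cdot&2&\cdot&2&1
\end{array}}
\]
Lemma~\ref{lemma:count} now determines $\Hom^*$ for all pairs except $\Hom^*(\st6,\st{4,5})$, and this vanishes because $P_5\to P_4$ is bijective at the vertex $6$. We find that $\Hom^*(X,Y)$ is one-dimensional if $X=Y$ or if $Q$ has an arrow $X\to Y$, and is zero otherwise.

The ten complexes generate $\Db(\Lambda)$. They include $P_1$, $P_3$, $P_6$, $P_9$ and $P_{10}$, and $\st{8,9}$ then gives $P_8$. From $\st{1,2,4,6,7}$ and $\st{4,6,7}$ we get $P_2$. After that, $\st{2,3,6,7}$, $\st{4,6,7}$ and $\st{4,5}$ give $P_7$, $P_4$ and $P_5$ in turn.

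As $Q$ is a tree, we can shift the complexes so that all its arrows have degree $0$. Their sum is then a tilting complex. By Rickard's theorem \cite{Rickard}, $\Lambda$ is derived equivalent to its endomorphism algebra $\Gamma$, which has radical square zero and a tree as its quiver. Such an algebra is known to be derived equivalent to the path algebra of a tree (see \cite{BL}). Indeed, the $\Ext$-algebra of the simple $\Gamma$-modules is such a path algebra, graded by path length. Suitable shifts of the simples therefore form a tilting complex with hereditary endomorphism algebra.

Proposition~\ref{prop:second} does not apply to the pair above, since $[x-1,m]=[2,6]$ is a relation.
\end{nonexample}

\begin{remark}\label{remark:coverage}
The proof of \cite[Proposition~5.3]{FOS} discards the relations of length two, and then builds algebras from \eqref{A9} by inserting vertices. What fails is its closing claim that all algebras satisfying (1)--(4) arise in this way. Those which do arise are all covered by Proposition~\ref{prop:second}.

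To see this, note that such an algebra has vertices $z_1<\dots<z_9$ for which $[z_i,z_j]$ contains a long relation exactly when $[i,j]$ is zero in \eqref{A9}. Choose long relations $\gamma,\alpha,\beta,\delta$ inside $[z_1,z_4]$, $[z_3,z_6]$, $[z_4,z_7]$, $[z_6,z_9]$, and let $m=z_5$. There is no long relation inside $[z_1,z_3]$, $[z_2,z_5]$, $[z_4,z_6]$, $[z_5,z_8]$ or $[z_7,z_9]$, so
\[z_3<q\le z_4,\qquad z_3\le a<z_4\le b<m<c\le z_6<d\le z_7,\qquad z_6\le r<z_7.\]
Hence $[x-1,m]\subseteq[z_2,z_5]$ and $[m,y+1]\subseteq[z_5,z_8]$, as required.
\end{remark}

\begin{remark}
Corollary~\ref{corollary} takes the place of \cite[Corollary~5.4]{FOS}, which allows further relations to overlap the pair. That is too much to allow. For $n=14$, the derived equivalence $L_9$ of \cite[Proposition~2.3]{FOS} turns the relations $[1,4]$, $[5,8]$, $[6,9]$, $[7,10]$, $[11,14]$ into $[1,4]$, $[6,9]$, $[8,10]$, $[11,14]$. No two of the latter share more than one arrow, so both algebras are piecewise hereditary by \cite{Fosse}.
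\end{remark}

\begin{thebibliography}{10}

\bibitem{BL}
R.~Bautista and S.~Liu, \emph{The bounded derived categories of an algebra with radical squared zero}, J. Algebra \textbf{482} (2017), 303--345.

\bibitem{BM}
V.~Bekkert and H.~A. Merklen, \emph{Indecomposables in derived categories of gentle algebras}, Algebr. Represent. Theory \textbf{6} (2003), 285--302.

\bibitem{CR}
X.-W. Chen and C.~M. Ringel, \emph{Hereditary triangulated categories}, J. Noncommut. Geom. \textbf{12} (2018), 1425--1444.

\bibitem{Fosse}
D.~Fosse, \emph{Quipu quivers and Nakayama algebras with almost separate relations}, arXiv:2305.06642 (2023).

\bibitem{FOS}
D.~Fosse, S.~Oppermann and T.~Stai, \emph{Non-piecewise hereditary Nakayama algebras}, arXiv:2310.08346 (2023).

\bibitem{Happel}
D.~Happel, \emph{Triangulated categories in the representation theory of finite-dimensional algebras}, London Math. Soc. Lecture Note Ser. 119, Cambridge University Press, 1988.

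\bibitem{HRS}
D.~Happel, I.~Reiten and S.~Smal{\o}, \emph{Piecewise hereditary algebras}, Arch. Math. \textbf{66} (1996), 182--186.

\bibitem{HS}
D.~Happel and U.~Seidel, \emph{Piecewise hereditary Nakayama algebras}, Algebr. Represent. Theory \textbf{13} (2010), 693--704.

\bibitem{Ladkani}
S.~Ladkani, \emph{Bounds on the global dimension of certain piecewise hereditary categories}, arXiv:math/0607139 (2006).

\bibitem{Rickard}
J.~Rickard, \emph{Morita theory for derived categories}, J. London Math. Soc. (2) \textbf{39} (1989), 436--456.

\end{thebibliography}

\end{document}
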